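# Short proofs of the Li–Qin theorems on Behrend functions and rank-two Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qin computed rank-two Donaldson–Thomas series for two types of Calabi–Yau threefolds, and proved a localization formula for the Behrend function. We give shorter proofs of all three results at full strength. The localization formula follows from Behrend's linking-number formula and Sard's theorem. The two series follow, independently of it, from an elementary description of the Milnor fibre of a polynomial of weight one.

## 1. Introduction

Schemes are of finite type over $\mathbb C$, and $T=\mathbb C^*$. We write $\nu_X$ for the Behrend function of $X$, and $M(q)=\prod_{n\ge1}(1-q^n)^{-n}$.

Let $(Y,L)$ be a polarized Calabi–Yau threefold and $\mathbf c_0\in H^*(Y)$ a total Chern class. Let $\mathfrak M_m$ be the moduli space of Gieseker semistable rank-two sheaves with total Chern class $\mathbf c_0-m[\mathrm{pt}]$. Let $\lambda_m$ be its Donaldson–Thomas invariant. The main theorems of Li and Qin [LQ] are the following.

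**Theorem A.** *Let $Y$ be a smooth quartic section of a smooth quadric $Q_0\subset\mathbb P^5$, polarized by the hyperplane class $H$. Let $\mathbf c_0=1+H+[\Pi]|_Y$, where $\Pi\subset Q_0$ is a plane. Then*
$$\sum_{m\in\mathbb Z}\lambda_mq^m=2\,M(q^2)^{2\chi(Y)}.$$

**Theorem B.** *Let $Y\subset\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ be a generic hypersurface of type $(2,2,3)$, and let $L=\mathcal O(0,1,r)$ with $r>0$ rational. For $\epsilon_1,\epsilon_2\in\{0,1\}$ put*
$$A=\mathcal O(0,-1,1),\qquad A'=\mathcal O(0,\epsilon_1+1,\epsilon_2-1),\qquad \mathbf c_0=c(A)c(A'),$$
*and $k=(1+\epsilon_1)(4-\epsilon_2)(3-\epsilon_2)/2-1$.*

*(i) If $r<2(2-\epsilon_2)/(2+\epsilon_1)$, then $\lambda_m=0$ for all $m$.*

*(ii) If $2(2-\epsilon_2)/(2+\epsilon_1)<r<2(2-\epsilon_2)/\epsilon_1$, with no upper bound when $\epsilon_1=0$, then*
$$\sum_{m\in\mathbb Z}\lambda_mq^m=(-1)^k(k+1)\,M(q^2)^{2\chi(Y)}.$$

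The class $L$ in Theorem B is nef and big but not ample. As in the proofs of [LQ], stability is tested on subsheaves of rank one. We check in §6 that all nearby ample classes give the same moduli spaces.

**Theorem C.** *Let $X$ be a $T$-scheme with a $T$-equivariant symmetric obstruction theory.*

*(i) The fixed scheme $X^T$ has a symmetric obstruction theory.*

*(ii) For every $P\in X^T$,*
$$\nu_X(P)=(-1)^{\dim T_PX-\dim T_P(X^T)}\,\nu_{X^T}(P).$$

### Previous proofs

Behrend and Fantechi [BF] proved Theorem C(ii) for isolated fixed points. For critical loci there is a short Milnor-fibre argument, but a scheme with a symmetric obstruction theory need not be locally a critical locus [PT]. The only proof of the general statement that I know is in [LQ]. Starting from Behrend's intersection formula, it uses three lemmas on Thom classes and excess bundles, followed by localization in equivariant cohomology.

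The proofs of Theorems A and B in [LQ] use Theorem C, a parity computation with Ext groups, virtual Hodge polynomials, and the rank-one theorem of [BF]. They also use the descriptions of $\mathfrak M_0$ in [Th] and [LQ2].

Later work offers other routes.

- Toda [To] proved a higher-rank DT/PT formula using Hall algebras.
- Beentjes and Ricolfi [BR] computed the weighted Euler characteristics of the Quot schemes of a vector bundle, using a matrix model and motivic classes.
- Ricolfi [R] showed that, for a simple rigid bundle, these Quot schemes are open in the moduli space of simple sheaves.
- Jiang [J] recently gave the shortest computation I know of the Behrend function at monomial ideals. The potential has weight one, so its monodromy is trivial, and A'Campo's theorem on Lefschetz numbers applies.

Combining [BR], [R] and [J] with the classification in [LQ] appears to be the best route available so far.

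### What is new

The statements are due to Li and Qin. The simplifications are these.

1. **Localization (§2).** We prove Theorem C(ii) by one generic perturbation of a vector field. No Thom classes or equivariant cohomology are needed.
2. **The local sign (§3).** We use the weight-one observation of [J], but prove the required vanishing directly. This needs neither A'Campo's theorem nor resolution of singularities. It also avoids the tangent-space and motivic computations of the other routes.
3. **The moduli spaces (§§4–6).** One depth argument identifies them with Quot schemes, whether or not the bundles are rigid. For Theorem B, a single inequality replaces both the case analysis of [LQ] and the appeal to [LQ2].

We use no result of [LQ], [LQ2], [To], [R] or [J], and no known formula for the weighted Euler characteristic of a Hilbert or Quot scheme.

### Standard facts

We use the following properties of $\nu$ from [B]. Other cited results are stated where they are needed.

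- **(N1)** The function $\nu$ equals $1$ on a reduced point and is multiplicative on products. If $g:X\to X'$ is smooth of relative dimension $e$, then $\nu_X=(-1)^eg^*\nu_{X'}$. By Artin approximation, $\nu_X(P)$ therefore depends only on the completed local ring.
- **(N2)** If $X=\operatorname{Crit}(f)\subset\mathbb C^n$, then $\nu_X(P)=(-1)^n(1-\chi(\mathrm{MF}_P))$, where $\mathrm{MF}_P$ is the Milnor fibre of $f$ at $P$.
- **(N3)** If all sheaves in $\mathfrak M_m$ are stable, then $\lambda_m$ is the weighted Euler characteristic $\chi(\mathfrak M_m,\nu)$.

## 2. Proof of Theorem C

The following fact about Brouwer degree is classical; see [IMV] for the general theory. We include a direct proof. The degree in dimension zero is $1$ by convention.

**Lemma 1.** *Let $S^1$ act diagonally on $\mathbb C^n$ with weights $w_i$, where $w_i=0$ exactly for $i\le d$. Let $B$ be a closed ball about $0$. Let $v:B\to\mathbb C^n$ be a smooth equivariant map with no zero on $\partial B$, and let $v^0:B\cap\mathbb C^d\to\mathbb C^d$ be its restriction. Then $\deg v=\deg v^0$.*

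*Proof.* Conjugating a coordinate in both source and target preserves the degree, so we may assume $w_i>0$ for $i>d$. For $a=(a',a'')\in\mathbb C^d\times\mathbb C^{n-d}$, put
$$v_a(z)=v(z)-(a_1,\dots,a_d,\ a_{d+1}z_{d+1},\dots,a_nz_n).$$
For small $a$, this changes neither degree.

Let $J\subset\{d+1,\dots,n\}$ be nonempty. Let $U_J$ be the set of interior points of $B$ whose nonzero coordinates beyond the $d$-th are exactly those in $J$. If $v_a$ has a zero in $U_J$, then $(a',(a_j)_{j\in J})$ is a value of the map
$$U_J\to\mathbb C^{d+|J|},\qquad z\mapsto\bigl(v_1(z),\dots,v_d(z),\ (v_j(z)/z_j)_{j\in J}\bigr).$$
Its source and target have equal dimension, and it is constant on circle orbits. So every point is critical, and its image has measure zero by Sard's theorem. Hence, for almost all small $a$, every zero of $v_a$ lies in $\mathbb C^d$.

For almost all small $a'$, the zeros of $v^0-a'$ are nondegenerate and finite in number. At each of them, $dv_a$ commutes with $S^1$. It is therefore block diagonal, with blocks $dv^0$ and $C-\operatorname{diag}(a'')$, where $C$ does not depend on $a''$.

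The map $C$ is complex linear, because its antilinear part would send positive weights to negative ones. So the second block has real determinant $|\det_{\mathbb C}(C-\operatorname{diag}(a''))|^2$, which is positive for almost all $a''$. Thus, for almost all small $a$, the two degrees count the same zeros with the same signs. ∎

We start from the same local model and the same formula of Behrend as [BF] and [LQ]. A 1-form $\omega$ is *almost closed* if $d\omega\in I\Omega^2$, where $I$ is the ideal of its zero scheme $Z(\omega)$.

**The local model.** A fixed point has an equivariant affine étale neighbourhood [AHR, §4]. By [BF, 2.6], after shrinking it we have $X=Z(\omega)\subset N$. Here $N$ is a smooth affine $T$-variety of dimension $n=\dim T_PX$, and $\omega$ is invariant and almost closed.

**Behrend's formula** [B, Proposition 4.22]. This involves no group action. Let $\omega=\sum f_i\,dz_i$ be almost closed, where $z_1,\dots,z_n$ are étale coordinates centred at $P\in Z(\omega)$. For $0<\eta\ll\varepsilon\ll1$, consider the graphs of $f(z)/\eta$ and $\bar z$ in $\mathbb C^{2n}$, each oriented by $z$. Their linking number in the sphere of radius $\sqrt2\,\varepsilon$ is $\nu_{Z(\omega)}(P)$.

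This linking number is the intersection number of the two graphs inside the sphere. That is the degree of $f(z)-\eta\bar z$ on the ball $|z|\le\varepsilon$. Conjugating the target gives
$$(-1)^n\,\nu_{Z(\omega)}(P)=\deg\bigl(\overline{f(z)}-\eta z,\ |z|\le\varepsilon\bigr).\tag{1}$$

**Proof of C(ii).** Work in the local model. Choose the $z_i$ homogeneous of weights $w_i$, with $w_i=0$ exactly for $i\le d$. Then $d=\dim T_P(X^T)$.

Since $\omega$ is invariant, $f_i$ has weight $-w_i$. In particular $f_i$ vanishes on $N^T$ for $i>d$. So $X^T=X\cap N^T$ is the zero scheme of $\omega|_{N^T}$, and this form is again almost closed.

The map $v(z)=\overline{f(z)}-\eta z$ is $S^1$-equivariant. Apply (1) on $N$ and on $N^T$, and use Lemma 1:
$$(-1)^n\nu_X(P)=\deg v=\deg v^0=(-1)^d\nu_{X^T}(P).\qquad∎$$

**Proof of C(i).** We use the construction of Graber and Pandharipande [GP]. Let $\mathbb E\to\mathbb L_X$ be the obstruction theory, and let $\mathbb E_0$ be the weight-zero summand of $\mathbb E|_{X^T}$. It is perfect in degrees $[-1,0]$. The equivariant symmetric isomorphism $\mathbb E\cong\mathbb E^\vee[1]$ induces one on $\mathbb E_0$. Consider
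$$\mathbb E_0\to(\mathbb L_X|_{X^T})^T\to\mathbb L_{X^T}.$$

We need both arrows to be bijective on $h^0$ and surjective on $h^{-1}$. The first is, because derived restriction and taking invariants preserve this property. For the second, let $I$ be the ideal of $X\subset N$ and put $I'=I\mathcal O_{N^T}$. In degrees $\ge-1$ the arrow is
$$\bigl[(I/I^2|_{X^T})^T\to(\Omega_N|_{X^T})^T\bigr]\longrightarrow\bigl[I'/I'^2\to\Omega_{N^T}|_{X^T}\bigr].$$
It is surjective in degree $-1$ and bijective in degree $0$, which suffices. ∎

## 3. Counting quotients

The rest of the paper is independent of §2.

**Lemma 2.** *Let $T$ act linearly on $\mathbb C^n$, with weights of any signs. Let $f$ be a polynomial with $f(t\cdot z)=tf(z)$ and $df(0)=0$. Then the Milnor fibre of $f$ at $0$ has Euler characteristic zero.*

*Proof.* We may assume $f\ne0$. Diagonalize the action and write $z=(x,y)$, where $x$ collects the coordinates of positive weight. Every monomial of $f$ has weight one and degree at least two, so it involves both $x$ and $y$. Put
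$$W=\{x\ne0\}/T,\qquad D=\{f=0\}\subset W,\qquad K=\{y=0\}\subset W.$$
Then $K$ is a weighted projective space, hence compact, and $K\subset D$.

Let $U_\varepsilon\subset W$ be the set of orbits that meet the ball $|z|<\varepsilon$. These sets are open and contain $K$. They form a basis of neighbourhoods of $K$, because rescaling a point of a small ball to $|x|=1$ does not increase $|y|$.

By local conic structure, the set
$$\{|z|<\varepsilon,\ f(z)\in\mathbb R_{>0}\}$$
is the Milnor fibre $\mathrm{MF}$ times an interval, compatibly with shrinking $\varepsilon$ [Mi]. Since $f$ has weight one, this set maps onto $U_\varepsilon\setminus D$ by a submersion whose fibres are the intersections of $\mathbb R_{>0}$-orbits with the ball. These fibres are intervals, because $|e^s\cdot z|^2$ is convex in $s$. So the map is a homotopy equivalence. With $j:W\setminus D\hookrightarrow W$, we get
$$H^*(\mathrm{MF})=\varinjlim H^*(U_\varepsilon\setminus D)=H^*\bigl(K,(Rj_*\mathbb Q)|_K\bigr).$$

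It now suffices to show that each stalk of the constructible complex $Rj_*\mathbb Q$ on $D$ has Euler characteristic zero. In a chart $\{x_i=1\}$, the complement of $\{f=0\}$ in a small ball about a zero of $f$ fibres over a circle [Mi]. So it has Euler characteristic zero. The local complement of $D$ is its quotient by a finite subgroup of $T$. That subgroup acts freely, as $f$ has weight one, so the quotient has Euler characteristic zero too. ∎

**Proposition 3.** *Let $Y$ be a smooth projective threefold, $B$ a smooth scheme of pure dimension $b$, and $\mathcal F$ a vector bundle of rank $\rho$ on $B\times Y$. Let $\mathrm{Quot}^\ell\to B$ parametrize the length-$\ell$ quotients of the bundles $\mathcal F_\beta$, $\beta\in B$. Then*
$$\sum_{\ell\ge0}\chi(\mathrm{Quot}^\ell,\nu)\,q^\ell=(-1)^b\chi(B)\,M((-1)^\rho q)^{\rho\chi(Y)}.$$

*Proof.* **The local count.** Let $Q_\ell$ be the scheme of length-$\ell$ quotients of $\mathcal O_{\mathbb C^3}^{\rho}$. We recall its matrix description (cf. [BR]). A quotient with a basis is a triple of commuting $\ell\times\ell$ matrices together with $\rho$ generating vectors, and the same holds in families. The entries of the commutators are the partial derivatives of
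$$f=\operatorname{tr}\bigl(A_1[A_2,A_3]\bigr)\quad\text{on }\mathbb C^{3\ell^2}.$$
So an open subscheme of $\operatorname{Crit}(f)\times\mathbb C^{\rho\ell}$ is a principal $GL_\ell$-bundle over $Q_\ell$.

The torus $T^3\times T^\rho$ acts on $Q_\ell$. Its fixed points are the quotients by direct sums of $\rho$ monomial ideals. Grade such a quotient by degree in the first variable, and let $g(t)$ act by $t^i$ in degree $i$. The linear action
$$t\cdot(A_1,A_2,A_3)=g(t)^{-1}(tA_1,A_2,A_3)\,g(t)$$
fixes the corresponding triple and gives $f$ weight one. Translate that triple to the origin. By Lemma 2, (N1) and (N2), the value of $\nu_{Q_\ell}$ at the fixed point is
$$(-1)^{3\ell^2+\rho\ell-\ell^2}=(-1)^{\rho\ell}.$$

Let $n_\ell$ be the $\nu_{Q_\ell}$-weighted Euler characteristic of the locus of quotients supported at $0$. Since $\nu$ is invariant under the torus, only fixed points contribute. Monomial ideals of finite colength are plane partitions, so MacMahon's formula gives
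$$\sum_{\ell\ge0} n_\ell q^\ell=M((-1)^\rho q)^\rho.$$

**The global count.** This is the usual argument, as in [BF]. A finite-length quotient splits according to its support, and so do its infinitesimal deformations. Consider a point of $\mathrm{Quot}^\ell$ over $(\beta,\sum\ell_yy)\in B\times\operatorname{Sym}^\ell Y$. Trivialize $\mathcal F$ near each $(\beta,y)$ and choose coordinates at each $y$. This identifies the formal germ of $\mathrm{Quot}^\ell$ with a formal germ of $B\times\prod_yQ_{\ell_y}$.

By (N1), the fibre over $(\beta,\sum\ell_yy)$ therefore has weighted Euler characteristic $(-1)^b\prod_y n_{\ell_y}$. The space of $j$ ordered distinct points of $Y$ has Euler characteristic $j!\binom{\chi(Y)}j$. Integrating over $B\times\operatorname{Sym}^\ell Y$ and summing over $\ell$ gives
$$(-1)^b\chi(B)\sum_{j\ge0}\binom{\chi(Y)}j\Bigl(\sum_{\ell\ge1}n_\ell q^\ell\Bigr)^j=(-1)^b\chi(B)\Bigl(\sum_{\ell\ge0}n_\ell q^\ell\Bigr)^{\chi(Y)}.\qquad∎$$

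## 4. From Quot schemes to moduli spaces

**Proposition 4.** *Let $(Y,L)$ be a polarized Calabi–Yau threefold. Assume:*

*(a) $\mathfrak M_0$ is smooth of pure dimension $b$, consists of slope-stable vector bundles, and carries a universal bundle $\mathcal F$;*

*(b) for every $m$ and every $E\in\mathfrak M_m$, the sheaf $E^{**}$ lies in $\mathfrak M_0$ and $E^{**}/E$ has finite length.*

*Then*
$$\sum_m\lambda_mq^m=(-1)^b\chi(\mathfrak M_0)\,M(q^2)^{2\chi(Y)}.$$

*Proof.* Passing to a subsheaf of colength $\ell$ preserves slope stability and lowers $c_3$ by $2\ell$. So $\mathfrak M_m$ is empty unless $m=2\ell\ge0$, and taking kernels defines a morphism $\mathrm{Quot}^\ell\to\mathfrak M_{2\ell}$. It is bijective by (b), since stable bundles have only scalar automorphisms.

We show that it identifies infinitesimal deformations, adapting the familiar double-dual argument for ideal sheaves (cf. [K]). Let $E\subset F=E^{**}$, and let $j$ be the inclusion of the complement of $\operatorname{Supp}(F/E)$. Since $F$ has depth three at closed points,
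$$j_*j^*F=F,\qquad R^1j_*j^*F=0.$$

Let $E_R$ be a flat deformation of $E$ over an Artin local ring $R$. For a finite $R$-module $V$, the sheaf $j^*E_R\otimes_RV$ is an iterated extension of copies of $j^*F$. Hence the functor $V\mapsto j_*(j^*E_R\otimes_RV)$ is exact. It is therefore $V\mapsto F_R\otimes_RV$, where $F_R=j_*j^*E_R$. So $F_R$ is a flat deformation of $F$. The map $E_R\to F_R$ is injective on the closed fibre, so it is injective with flat cokernel.

Conversely, any deformation $E_R\subset F_R$ of the pair satisfies $F_R=j_*j^*F_R=j_*j^*E_R$. Thus deformations of $E$ are the same as deformations of $E\subset F$. The morphism is étale and bijective, hence an isomorphism. Now apply (N3) and Proposition 3 with $\rho=2$ and $B=\mathfrak M_0$. ∎

## 5. Proof of Theorem A

As in [LQ], we use Thomas's description of the case $m=0$ [Th, Theorem 3.55]: the space $\mathfrak M_0$ consists of two reduced points, both stable vector bundles. Since $\operatorname{Pic}Y=\mathbb ZH$ and $c_1=H$, semistability is equivalent to slope stability. This gives (a), and it remains to check (b).

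Let $E\in\mathfrak M_m$, $F=E^{**}$ and $d=c_2(F)H$. Then $d\le c_2(E)H=4$, with equality exactly when $F/E$ has finite length. We show $d\ge4$ by Thomas's method of restricting to a surface.

Let $S$ be a very general hyperplane section. It has $K_S=H$, $p_g=5$ and $\chi(\mathcal O_S)=6$. Two classical theorems apply:

- Since $h^{2,0}(S)>h^{2,0}(Y)$, the Noether–Lefschetz theorem [Mo] gives $\operatorname{Pic}S=\mathbb ZH$.
- Since $F$ is slope semistable of rank less than $\dim Y$, Maruyama's restriction theorem [Ma] shows that the bundle $F_S=F|_S$ is slope semistable.

As $F_S^*\otimes K_S\cong F_S$, Serre duality and Riemann–Roch give
$$2h^0(F_S)\ge\chi(F_S)=12-d.$$
So $F_S$ has a nonzero section. By semistability it vanishes on a finite scheme $Z$, of length $d$:
$$0\to\mathcal O_S\to F_S\to I_Z(1)\to0.$$
Here $d\ge1$, since otherwise the sequence splits and $F_S$ is unstable. As $H$ is very ample, $h^0(F_S)\le6-\min(d,2)$. The two bounds give $d\ge2\min(d,2)$, so $d\ge4$.

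Thus $F/E$ has finite length, and $F$ has the same $c_1$ and $c_2$ as the bundles in $\mathfrak M_0$. Comparing holomorphic Euler characteristics by Riemann–Roch shows that $c_3(F)$ is even. It is also nonnegative: comparing $F^*\cong F(-1)$ with the derived dual of $F$ gives $c_3(F)=\operatorname{length}\mathcal Ext^1(F,\mathcal O_Y)$, as in [H, Proposition 2.6].

A subsheaf of $F$ of colength $c_3(F)/2$ therefore lies in $\mathfrak M_0$. It is locally free, so it equals its double dual $F$. This proves (b), and Proposition 4 gives Theorem A. ∎

## 6. Proof of Theorem B

Let $h_1,h_2,h$ be the hyperplane classes of the three factors. They are nef and form a basis of $\operatorname{Pic}Y$. Their nonzero triple products are $h_1h_2h=3$ and $h_1h^2=h_2h^2=2$. Put
$$p=2+\epsilon_1,\qquad s=2-\epsilon_2,\qquad \xi=c_1(A)-c_1(A')=(0,-p,s).$$
In both parts of the theorem, $(p-2)r<2s$. Part (i) is the case $pr<2s$, and part (ii) is the case $pr>2s$.

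**The inequality.** Let $E$ be torsion free of rank two, with $c_1$ and $c_2$ as in $\mathbf c_0$. A saturated subsheaf of rank one gives a sequence
$$0\to I_1(D)\to E\to I_2(c_1-D)\to0,$$
where $I_1,I_2$ define subschemes of codimension at least two. Let $\gamma$ be the sum of the 1-cycles of these subschemes, and write
$$\zeta=2D-c_1=(u,v,w),\qquad x=\zeta h_2h=3u+2w,\qquad t=-\tfrac12\zeta h^2=-u-v.$$
Then $\zeta\equiv\xi\pmod2$, and computing $c_2(E)$ gives $\zeta^2-\xi^2=4\gamma$. Direct expansion gives
$$\zeta L^2=2r(x-rt),\qquad \zeta^2h=-2(3u^2+tx).$$
Since $\gamma h\ge0$, we obtain
$$3u^2+tx\le2ps\le12.\tag{2}$$

**Semistable sheaves come from extensions.** Let $E$ be slope semistable. The geometric generic fibre of the second projection $Y\to\mathbb P^1$ is a smooth surface on which $h$ is ample. On this surface $E$ has $4c_2-c_1^2=-\xi^2h_2=-2s^2<0$, so it is unstable by Bogomolov's inequality [HL, Theorem 3.4.1]. Its maximal destabilizing subsheaf is unique, hence defined over $\mathbb C(\mathbb P^1)$. It extends to a saturated subsheaf of $E$ with $x>0$.

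Semistability gives $x\le rt$, so $t>0$. Since $u$ is even, (2) forces $u=0$. Then $w>0$ and $w\equiv s\pmod 2$, so $w\ge s$. Next, $t\ge2s/r>p-2$ and $t\equiv p\pmod2$, so $t\ge p$. But (2) now reads $tw\le ps$. Hence
$$\zeta=\xi,\qquad\gamma=0,\qquad 2s\le pr.$$
The last inequality shows that every $\mathfrak M_m$ is empty in case (i), which proves (i).

From now on, assume $pr>2s$. Away from a finite set, $E$ is an extension of $A'$ by $A$. Removing finitely many points from a smooth threefold does not change $H^1$ of a line bundle. So $E$ has finite colength in a bundle $F=E^{**}$ that fits into
$$0\to A\to F\to A'\to0.\tag{3}$$
This sequence does not split, since otherwise $A'\cap E$ would destabilize $E$.

**Every nonsplit extension (3) is slope stable.** Suppose a saturated rank-one subsheaf of $F$ has $x-rt\ge0$. It is not $A$, so it maps nontrivially to $A'$. It is therefore isomorphic to $A'(-G)$ with $G$ effective, and $G\ne0$ because (3) is nonsplit. Then
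$$\zeta=-\xi-2G,\qquad x\le-2s,\qquad t=-p+Gh^2.$$
The number $Gh^2$ is even and nonnegative. If $Gh^2\ge2$, then $x-rt\le-2s+(p-2)r<0$, a contradiction. So $t=-p$, and (2) forces $u=0$ and $x=-2s$. Thus $\zeta=-\xi$ and $G=0$, again a contradiction.

**Nearby ample classes give the same sheaves.** Only finitely many solutions of (2) have $tx>0$. The others satisfy $|x-rt|=|x|+r|t|$ and $|u|\le2+|x|+|t|$. So there is a constant $c>0$ such that $|\zeta L^2|\ge c\|\zeta\|$ for every solution with $\zeta L^2\neq0$.

For $L'$ near $L$, all these numbers keep their signs. Hence an $L'$-semistable sheaf is slope semistable for $L$. By the two preceding steps it is then slope stable for $L$. Conversely, slope stability for $L$ implies slope stability for $L'$. Thus $\mathfrak M_m$ is the Gieseker moduli space for any ample $L'$ near $L$.

**The space $\mathfrak M_0$.** On the ambient fourfold, $\mathcal O_Y(\xi)$ has the resolution
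$$0\to\mathcal O(-2,-p-2,s-3)\to\mathcal O(0,-p,s)\to\mathcal O_Y(\xi)\to0.$$
The first term has no cohomology, since $s-3\in\{-1,-2\}$. So $\mathcal O_Y(\xi)$ has cohomology only in degree one, of dimension $(p-1)\binom{s+2}2=k+1$.

By Serre duality, $\operatorname{Hom}(A,A')=\operatorname{Ext}^1(A,A')=0$. Since $H^1(\mathcal O_Y)=0$, the sequence (3) gives
$$\operatorname{Hom}(A,F)=\mathbb C,\qquad\operatorname{Ext}^1(A,F)=0.$$
So the inclusion $A\subset F$ is unique up to a scalar, and it lifts, uniquely up to a unit, to every infinitesimal deformation of $F$. The quotient is a deformation of the line bundle $A'$, hence the trivial one. Therefore the universal extension defines an isomorphism
$$\mathbb P^k=\mathbb P\bigl(H^1(\mathcal O_Y(\xi))\bigr)\xrightarrow{\ \sim\ }\mathfrak M_0.$$

We have verified (a) and (b), with $b=k$ and $\chi(\mathfrak M_0)=k+1$. Proposition 4 gives (ii). ∎

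## References

- [AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).
- [B] K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009); arXiv:math/0507523.
- [BF] K. Behrend, B. Fantechi, *Symmetric obstruction theories and Hilbert schemes of points on threefolds*, Algebra Number Theory 2 (2008); arXiv:math/0512556.
- [BR] S. Beentjes, A. Ricolfi, *Virtual counts on Quot schemes and the higher rank local DT/PT correspondence*, arXiv:1811.09859.
- [GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).
- [H] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980).
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
- [IMV] J. Ize, I. Massabò, A. Vignoli, *Degree theory for equivariant maps. I*, Trans. Amer. Math. Soc. 315 (1989).
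- [J] Y. Jiang, *Local monodromy, Behrend function and Hilbert scheme of points on $\mathbb C^3$*, arXiv:2609.22469.
- [K] J. Kollár, *Projectivity of complete moduli*, J. Differential Geom. 32 (1990).
- [LQ] W.-P. Li, Z. Qin, *Donaldson–Thomas invariants of certain Calabi–Yau 3-folds*, arXiv:1002.4080.
- [LQ2] W.-P. Li, Z. Qin, *Stable rank-2 bundles on Calabi–Yau manifolds*, Internat. J. Math. 14 (2003).
- [Ma] M. Maruyama, *Boundedness of semi-stable sheaves of small ranks*, Nagoya Math. J. 78 (1980).
- [Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton, 1968.
- [Mo] B. Moishezon, *Algebraic homology classes on algebraic varieties*, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967).
- [PT] R. Pandharipande, R. P. Thomas, *Almost closed 1-forms*, Glasgow Math. J. 56 (2014).
- [R] A. Ricolfi, *Virtual classes and virtual motives of Quot schemes on threefolds*, arXiv:1906.02557.
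- [Th] R. P. Thomas, *A holomorphic Casson invariant for Calabi–Yau 3-folds, and bundles on K3 fibrations*, J. Differential Geom. 54 (2000); arXiv:math/9806111.
- [To] Y. Toda, *Hall algebras in the derived category and higher rank DT invariants*, Algebr. Geom. 7 (2020).
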